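\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Mon{Mon}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\ind{ind}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cT}{\mathcal T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Large monodromy groups: an elementary proof]{An elementary proof of largeness for monodromy groups of compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
K\"onig, Neftin and Rosenberg gave a criterion for the kernel of $\Mon(g\circ h)\to\Mon(g)$ to contain $\soc(\Mon(h))^{\deg g}$. They deduced that a composition of polynomials with alternating or symmetric monodromy of degrees $d_i\geq5$ has $A_{d_r}\wr\cdots\wr A_{d_1}$ in its monodromy group. We give short, self-contained proofs of both theorems. The structure theory of subdirect products, Ritt's theorems and group cohomology are replaced, respectively, by the computation of one centralizer, a count of cycles, and one commutator.
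\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The monodromy group $\Mon(f):=\Gal(f(x)-t,\Q(t))$ of a polynomial $f\in\Q[x]$ governs its functional decompositions \cite{Ritt,ZM} and its reducible fibers \cite{KN}. For iterates, it bounds the images of the arboreal representations studied in arithmetic dynamics. These groups are known for indecomposable polynomials \cite{Mul}, for compositions of generic polynomials \cite{Odoni}, and for iterates in special families such as normalized Belyi maps \cite{BEK}. K\"onig, Neftin and Rosenberg found a lower bound which depends only on the monodromy groups of the composition factors:

\begin{theorem}[{\cite[Theorem 1.1]{KNR}}]\label{thm:intro}
Let $f_1,\ldots,f_r\in\Q[x]$ have degrees $d_1,\ldots,d_r\geq5$, and let each $\Mon(f_i)$ be $A_{d_i}$ or $S_{d_i}$. Then, for a suitable labelling of the roots,
\[
A_{d_r}\wr\cdots\wr A_{d_1}\leq\Mon(f_1\circ\cdots\circ f_r).
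\]
\end{theorem}

They derive this from their main theorem, \cite[Theorem 4.1]{KNR}. It concerns an arbitrary composition $g\circ h$ of finite maps for which the socle of $U:=\Mon(h)$ is a nonabelian minimal normal subgroup. It asserts that if four obstructions vanish, the kernel $K$ of $\Mon(g\circ h)\to\Mon(g)$ is \emph{large}, meaning that it contains $\soc(U)^{\deg g}$.

In this note we prove the main theorem in its full generality (Theorem \ref{thm:main} below), and then Theorem \ref{thm:intro}. Both proofs use only textbook facts on finite groups, Galois theory and branch cycles.

\subsubsection*{Comparison with the original proof}
The argument of \cite{KNR} has three stages, and we shorten each.

The first stage is the main theorem. In \cite{KNR}, the socle of $K$ is written as a product of diagonal subgroups, using results of \cite[\S3]{KN} that rest on the description of subdirect products in \cite{AS}. This is done again for a right factor $g_2\circ h$, the two socles are compared, and a lemma on diagonal kernels is applied. We keep the choice of $g_2$ made in \cite{KNR}, as well as the idea from \cite[Lemma 3.5]{KN} of multiplying a point stabilizer by a normal subgroup. The rest is replaced by computing a single centralizer inside $\Mon(g\circ h)$.

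The second stage checks the hypotheses for polynomials, where \cite{KNR} invokes Ritt's two theorems. We observe that largeness at the previous level reduces the question to two consecutive factors, for which a count of cycles suffices (Lemma \ref{lem:product}). The identity behind this count is the usual starting point for Ritt's second theorem, cf.\ \cite[Appendix]{ZM}, but no classification of its solutions is needed. The way we use the cycle at infinity is also classical \cite{Ritt,ZM}.

The third stage passes from large kernels to a wreath product. In \cite[\S7]{KNR} this uses the submodules of the mod $2$ permutation module \cite{Mor}, the double cover of $A_d$, and computations of first and second cohomology groups. In \S\ref{sec:splitting} we write down generators instead. The commutator used there is a version, for blocks, of the classical $3$-cycle in the proof of Bochert's theorem, cf.\ \cite[\S3.3]{DM}.

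\subsubsection*{Related work}
Behajaina, K\"onig and Neftin \cite{BKN} have since treated compositions of two arbitrary indecomposable polynomials. Juul \cite{Juul} obtains large kernels, including in degrees $3$ and $4$, for fractal groups satisfying certain parity conditions. She too uses commutators with lifts of $3$-cycles supported in a subtree, in her case to move odd local permutations between vertices. We are not aware of another proof of either theorem at full strength.

\section{Preliminaries}\label{sec:prelim}

All groups are finite and act on the left. If a group $H$ preserves a set $\Delta$, then $H|_\Delta$ is the permutation group it induces there.

\subsection{Maps and blocks}\label{sec:blocks}
A \emph{map} is a finite dominant morphism of irreducible varieties over a field of characteristic $0$. Its monodromy group $G=\Mon(f)$ is the Galois group of the Galois closure of the extension of function fields. It acts faithfully and transitively on the geometric generic fiber $\Omega$. Fix $\alpha\in\Omega$. As in \cite{KNR}, decompositions of $f$ are taken up to birational equivalence. They then correspond to intermediate fields, hence to subgroups $G_\alpha\leq H\leq G$, and hence to blocks $\Delta=H\alpha$ containing $\alpha$. Here $H$ is the stabilizer of $\Delta$, and the corresponding right factor of $f$ has monodromy group $H|_\Delta$.

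Given $f=g\circ h$, let $B\ni\alpha$ be the block corresponding to $h$, and $J$ the set of its translates. Then $G$ acts on $J$ as $\Mon(g)$. We write
\[
K:=\ker(G\to\Mon(g)),\qquad U:=\Mon(h)=G_B|_B,\qquad S:=\soc(U).
\]
Since $G$ is transitive on $J$, the kernel $K$ is large as soon as $G$ has a subgroup that acts as $S$ on $B$ and trivially outside $B$.

\subsection{Polynomials and ramification}\label{sec:ram}
The \emph{index} $\ind(x)$ of a permutation $x$ of $n$ points is $n$ minus its number of cycles, fixed points included. Joining the points of each cycle by a path takes $\ind(x)$ edges, and a connected graph on $n$ points has at least $n-1$ edges. Hence
\begin{equation}\label{eq:connected}
\ind(x_1)+\cdots+\ind(x_k)\geq n-1\quad\text{if $\langle x_1,\ldots,x_k\rangle$ is transitive.}
\end{equation}

For $f\in\C[x]$ of degree $n$, we take monodromy groups over $\C$. Recall that $\Mon(f)$ is primitive if and only if $f$ is indecomposable, and that a loop around $\infty$ gives an $n$-cycle in $\Mon(f)$. Loops around the points $P$ of a finite subset of $\C$ containing the critical values give generators $x_P$ of $\Mon(f)$, the \emph{branch cycles}. The cycle lengths of $x_P$ are the multiplicities of the roots of $f-P$, so
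\begin{equation}\label{eq:RH}
\sum_P\ind(x_P)=\deg f'=n-1.
\end{equation}
If $f=g\circ h$ for polynomials $g,h$, the $x_P$ act on $J$ as branch cycles of $g$.

For $f=f_1\circ\cdots\circ f_r$, the group $\Mon(f)$ acts on the \emph{tree of preimages}. Its vertices of level $i$ are the roots of $f_1\circ\cdots\circ f_i(x)-t$, and the parent of such a vertex $v$ is $f_i(v)$. Since $\C(v)$ is a rational function field containing $t$, the stabilizer of $v$ acts on the descendants of $v$ of level $j$ as $\Mon(f_{i+1}\circ\cdots\circ f_j)$.

\subsection{The socle of the kernel}
We use the following standard facts. The socle of a group is a direct product of simple groups. Every quotient of such a product is again one, and every normal subgroup is a direct factor. If the simple factors are nonabelian, every normal subgroup is a product of some of them; in particular, automorphisms permute the factors.

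From now on assume that $S$ is a nonabelian minimal normal subgroup of $U$. Being the socle, $S$ then lies in every nontrivial normal subgroup of $U$, and so $C_U(S)=1$.

\begin{lemma}\label{lem:socle}
If $K\neq1$, then $N:=\soc(K)$ is a direct product of nonabelian simple groups. The product of those factors that act nontrivially on $B$ restricts isomorphically onto $S$.
\end{lemma}
\begin{proof}
As a nontrivial normal subgroup of $G$, the group $N$ acts nontrivially on every block in $J$. So $N|_B$ is a nontrivial normal subgroup of $U$, and contains $S$. Since $N|_B$ is a direct product of simple groups, $N|_B=S\times R$ with $R\leq C_U(S)=1$. The center of $N$ therefore acts trivially on $B$, and being normal in $G$, it is trivial. Thus the factors of $N$ are nonabelian, and the kernel of the surjection $N\to S$ is the product of the factors that act trivially on $B$.
\end{proof}

\section{Conditions on decompositions}\label{sec:conditions}

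We recall the hypotheses of \cite{KNR} on $f=g\circ h$ and express them in terms of $G$.

\subsection{Galois-proper and invariant decompositions}
The decomposition is \emph{Galois-proper} if $K\neq1$. It is \emph{invariant} if every right factor of $f$ of degree $>1$ shares a right factor of degree $>1$ with $h$. By \S\ref{sec:blocks}, invariance says that for subgroups $G_\alpha\leq M\leq G$,
\begin{equation}\label{eq:inv}
M\cap G_B=G_\alpha\quad\Longrightarrow\quad M=G_\alpha.
\end{equation}

\subsection{Conjugation-compatible decompositions}
Suppose $K\neq1$. The \emph{support} of a simple factor of $N$ is the union of the blocks in $J$ on which it acts nontrivially. The decomposition is \emph{conjugation-compatible} if any two supports are equal or disjoint.

This is a rewording of \cite[Definition 3.9]{KNR}. There one writes $S=L^I$ with $L$ simple, and $N=\prod_p(K\cap L^p)$ with $K\cap L^p\cong L$, where $p$ runs over a partition of $I\times J$. The requirement is that the projections of the sets $p$ to $J$ form a partition of $J$. Now the groups $K\cap L^p$ are the simple factors of $N$. Since $N$ maps onto every coordinate of $L^{I\times J}$ by Lemma \ref{lem:socle}, the projection of $p$ is exactly the set of blocks on which $K\cap L^p$ acts nontrivially.

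\section{The main theorem and polynomial compositions}\label{sec:main}

\begin{theorem}[{\cite[Theorem 4.1]{KNR}}]\label{thm:main}
Let $g,h$ be maps such that $S=\soc(\Mon(h))$ is a nonabelian minimal normal subgroup of $\Mon(h)$, and such that $f=g\circ h$ is Galois-proper, invariant and conjugation-compatible. Suppose that there is no right factor $g_2$ of $g$ of degree $>1$ for which $\Mon(g_2\circ h)$ embeds into $\Aut(S)$. Then $\ker(\Mon(f)\to\Mon(g))$ contains $S^{\deg g}$.
\end{theorem}

\begin{remark}
The statement in \cite{KNR} asks all the decompositions $g_2\circ h$ to be Galois-proper. We need this only for $g_2=g$. As there, $h$ may be decomposable and $S$ need not be simple.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ be the product of the simple factors of $N$ that act nontrivially on $B$. By Lemma \ref{lem:socle}, restriction to $B$ is an isomorphism $D\to S$. By compatibility, these factors have a common support $\Delta\supseteq B$, and they are all the factors with that support. Since $G$ permutes the supports, $\Delta$ is a block of $G$. Its stabilizer $H$ contains $G_B$ and normalizes $D$.

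We claim that $C:=C_H(D)$ is the kernel of the action of $H$ on $\Delta$. That kernel centralizes $D$, because $D$ acts trivially outside $\Delta$. Conversely, $(C\cap G_B)|_B\leq C_U(S)=1$, so $C\cap G_B\leq G_\alpha$. As $C$ is normal in $H$, the product $CG_\alpha$ is a group, and
\[
CG_\alpha\cap G_B=(C\cap G_B)\,G_\alpha=G_\alpha.
\]
By \eqref{eq:inv}, $C$ fixes $\alpha$. Being normal in $H$, it fixes every point of $H\alpha=\Delta$, which proves the claim.

Conjugation on $D$ therefore embeds $H|_\Delta=H/C$ into $\Aut(D)\cong\Aut(S)$. But $H|_\Delta=\Mon(g_2\circ h)$ for a right factor $g_2$ of $g$ of degree $[H:G_B]$. By hypothesis this degree is $1$, that is, $\Delta=B$. So $D$ acts as $S$ on $B$ and trivially outside $B$, and $K$ is large.
\end{proof}

For polynomials we obtain the following.

\begin{cor}\label{cor:pols}
Let $f_1,\ldots,f_r\in\C[x]$ be indecomposable. Suppose that each $L_i:=\soc(\Mon(f_i))$ is a nonabelian simple group with $\Out(L_i)$ solvable. Then the kernel of $\Mon(f_1\circ\cdots\circ f_r)\to\Mon(f_1\circ\cdots\circ f_{r-1})$ is large.
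\end{cor}

In its proof, the next lemma takes the place of Ritt's second theorem.

\begin{lemma}\label{lem:product}
Let $g,h\in\C[x]$, where $g$ is indecomposable, $\Mon(g)$ is nonsolvable and $\Mon(h)$ is noncyclic. Put $G=\Mon(g\circ h)$. Then $\Omega$ cannot be identified with a product $E\times J$ of $G$-sets so that each block $j\in J$ becomes $E\times\{j\}$.
\end{lemma}
\begin{proof}
Suppose it can, and put $d=\deg h=|E|$ and $e=\deg g=|J|$. Write the branch cycles of $g\circ h$ as $x_P=(a_P,b_P)$. If $Q$ is a cycle of $b_P$, then $x_P$ has as many cycles on $E\times Q$ as $a_P^{|Q|}$ has on $E$. Hence $\ind(x_P)=d\ind(b_P)+\sum_Q\ind(a_P^{|Q|})$. Summing over $P$ and using \eqref{eq:RH} for $g\circ h$ and for $g$, we get
\begin{equation}\label{eq:tight}
\sum_{P,Q}\ind\bigl(a_P^{|Q|}\bigr)=(de-1)-d(e-1)=d-1.
\end{equation}

For each $P$, the lengths $|Q|$ have greatest common divisor $1$. Otherwise $g=P+w^k$ with $w\in\C[x]$ and $k>1$, and $g$ would be decomposable or have cyclic monodromy. So the permutations $a_P^{|Q|}$ generate the same group as the $a_P$, namely the transitive group $G|_E$. By \eqref{eq:connected} and \eqref{eq:tight}, no nontrivial member of this generating family can be omitted. In particular, if $a_P\neq1$, then at most one cycle $Q$ of $b_P$ has length $1$. For such $P$ we thus have $\ind(b_P)\geq(e-1)/2$, with equality only if $b_P^2=1$.

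The group $G|_E$ contains $\Mon(h)$, so it is noncyclic, and $a_P\neq1$ for at least two points $P$. Since $\sum_P\ind(b_P)=e-1$, the two corresponding $b_P$ are involutions and all others are trivial. Then $\Mon(g)$ is dihedral, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pols}]
We use induction on $r$, the case $r=1$ being trivial. Put $g=f_1\circ\cdots\circ f_{r-1}$ and $h=f_r$, so that $S=L_r$. In the tree of preimages, let $\beta$ be the parent of the leaf $\alpha$ and $\gamma$ the parent of $\beta$. Thus $G_\beta=G_B$. We first show that
\begin{equation}\label{eq:over}
G_\beta\lneq H\leq G\quad\Longrightarrow\quad G_\gamma\leq H.
\end{equation}
It suffices to show that the block $H\beta\neq\{\beta\}$ contains the set $B'$ of children of $\gamma$. If $H\beta\subseteq B'$, this follows from the primitivity of $\Mon(f_{r-1})$. Otherwise, consider the subgroup of $\Mon(g)$ that acts as $L_{r-1}$ on $B'$ and trivially outside $B'$, which exists by induction. It fixes a point of $H\beta$ and hence preserves this block. As it is transitive on $B'$, we get $B'\subseteq H\beta$.

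We now check the hypotheses of Theorem \ref{thm:main}. Let $\sigma\in G$ be a full cycle on $\Omega$. Then $1\neq\sigma^{\deg g}\in K$, so $g\circ h$ is Galois-proper. Since $S$ is simple, exactly one factor of $N$ acts nontrivially on any given block in $J$, by Lemma \ref{lem:socle}. So $g\circ h$ is conjugation-compatible.

\emph{Invariance.} Suppose $G_\alpha\lneq M\leq G$ and $M\cap G_\beta=G_\alpha$. Since $Z=\langle\sigma\rangle$ is transitive and abelian,
\[
MG_\beta=G_\alpha(M\cap Z)(G_\beta\cap Z)G_\alpha=G_\beta M.
\]
So $MG_\beta$ is a group properly containing $G_\beta$, and it contains $G_\gamma$ by \eqref{eq:over}. Hence $M':=M\cap G_\gamma$ satisfies $M'G_\beta=G_\gamma$ and $M'\cap G_\beta=G_\alpha$. The natural map
\[
G_\gamma/G_\alpha\longrightarrow G_\gamma/M'\times G_\gamma/G_\beta
\]
is then bijective, contradicting Lemma \ref{lem:product} for $f_{r-1}\circ f_r$.

\emph{Nonembedding.} Let $g_2$ be a right factor of $g$ of degree $>1$, and suppose that $\Gamma:=\Mon(g_2\circ h)$ embeds into $\Aut(S)$. As $\Out(S)$ is solvable, the last term $\Gamma^{(\infty)}$ of the derived series has order at most $|S|$. Its subgroup $(\Gamma_B)^{(\infty)}$ maps onto $U^{(\infty)}=S$, so the two are equal. Thus the normal subgroup $\Gamma^{(\infty)}$ preserves $B$, and hence all $\Gamma$-translates of $B$. It follows that $\Mon(g_2)$ is solvable. But by \eqref{eq:over} it has $\Mon(f_{r-1})$ as a subquotient, a contradiction.
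\end{proof}

\begin{remark}
For Theorem \ref{thm:intro} we need only the classical bound $|\Out(A_d)|\leq4$, so the classification of finite simple groups plays no role. More generally, an indecomposable polynomial in $\C[x]$ of degree $d\geq5$ that is not linearly related to $x^d$ or to a Chebyshev polynomial has an almost simple monodromy group, see \cite[Theorem 2.1]{KN}. With Schreier's conjecture, a consequence of the classification, Corollary \ref{cor:pols} therefore covers all compositions of such polynomials, as in \cite[Corollary 4.5]{KNR}.
\end{remark}

\section{Splitting}\label{sec:splitting}

Let $\cT$ be a rooted tree with levels $0,\ldots,r$, in which every vertex of level $i-1$ has $d_i\geq5$ children. A labelling of $\cT$ identifies $\Aut(\cT)$ with $S_{d_r}\wr\cdots\wr S_{d_1}$. A \emph{sibling $3$-cycle} is a permutation of one level that cyclically permutes three vertices with a common parent and fixes the rest of that level. It remains to prove:

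\begin{prop}\label{prop:split}
Suppose that every sibling $3$-cycle is induced by an element of $G\leq\Aut(\cT)$. Then $G$ contains $A_{d_r}\wr\cdots\wr A_{d_1}$ for a suitable labelling of $\cT$.
\end{prop}

A \emph{clean lift} of a sibling $3$-cycle is an element of $G$ that induces it and fixes every leaf outside the subtrees rooted at its three vertices.

\begin{lemma}\label{lem:clean}
Under the hypothesis of Proposition \ref{prop:split}, every sibling $3$-cycle $\tau$ has a clean lift.
\end{lemma}
\begin{proof}
If $\tau$ has level $r$, this is the hypothesis. Otherwise, by induction on $r$, some $x\in G$ acts as a clean lift of $\tau$ on the tree truncated at level $r-1$. Then $x^4$ also induces $\tau$. Let $z$ be a vertex of level $r-1$ outside the three subtrees. As $x$ fixes $z$, the element $x^4$ permutes the children of $z$ evenly. This even permutation is a product of sibling $3$-cycles of level $r$, which lie in $G$. Cancelling it from $x^4$ for every such $z$ gives a clean lift.
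\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
We use induction on $r$. The case $r=1$ holds because the $3$-cycles generate $A_{d_1}$. For $r>1$, put $d=d_1$ and let $\cT_1,\ldots,\cT_d$ be the subtrees rooted at level $1$. By Lemma \ref{lem:clean}, the elements of $G$ that act trivially outside $\cT_1$ form a group satisfying the hypothesis on $\cT_1$. So $\cT_1$ has a labelling for which this group contains $W:=A_{d_r}\wr\cdots\wr A_{d_2}$.

Let $a$ and $b$ be clean lifts of the $3$-cycles $(1\,2\,4)$ and $(1\,3\,5)$ of level $1$, and put $c=aba^{-1}b^{-1}$. For $y\in\cT_1$, applying $b^{-1},a^{-1},b,a$ in turn gives
\begin{align*}
y&\mapsto b^{-1}y\mapsto b^{-1}y\mapsto y\mapsto ay,\\
ay&\mapsto ay\mapsto y\mapsto by\mapsto by,\\
by&\mapsto y\mapsto a^{-1}y\mapsto a^{-1}y\mapsto y.
\end{align*}
This describes $c$ on $\cT_1\cup\cT_2\cup\cT_3$. On the other subtrees $c$ is trivial: it acts as $aa^{-1}$ on $\cT_4$ and as $bb^{-1}$ on $\cT_5$, while $a$ and $b$ are both trivial on the remaining ones.

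For $3\leq j\leq d$, choose $s_j\in G$ that fixes $\cT_1\cup\cT_2$ pointwise and maps $\cT_3$ onto $\cT_j$. Namely, take $s_3=1$, and for $j>3$ take a clean lift of $(3\,j\,k)$ with $k\notin\{1,2,3,j\}$. Extend the labelling of $\cT_1$ to $\cT$ by setting
\[
(y,1):=y,\qquad(y,2):=ay,\qquad(y,j):=s_jby\quad(3\leq j\leq d)
\]
for $y\in\cT_1$. Then $s_jcs_j^{-1}$ maps $(y,1)\mapsto(y,2)\mapsto(y,j)\mapsto(y,1)$ and is trivial on the other subtrees. The cycles $(1\,2\,j)$ generate $A_d$, so $G$ contains $(y,i)\mapsto(y,\pi(i))$ for every $\pi\in A_d$. Together with $W$, these elements generate $W\wr A_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
The monodromy group of a polynomial over $\C$ is a transitive normal subgroup of its monodromy group over $\Q$. So each $f_i$ still has monodromy group $A_{d_i}$ or $S_{d_i}$ over $\C$, and is in particular indecomposable, and it suffices to prove the theorem over $\C$. Apply Corollary \ref{cor:pols} to $f_1\circ\cdots\circ f_i$ for each $i$. It shows that the group induced on level $i$ of the tree of preimages contains $A_{d_i}^{d_1\cdots d_{i-1}}$, and hence every sibling $3$-cycle of that level. The theorem now follows from Proposition \ref{prop:split}.
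\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Aschbacher and L.~Scott, \emph{Maximal subgroups of finite groups}, J. Algebra \textbf{92} (1985), 44--80.

\bibitem{BKN} A.~Behajaina, J.~K\"onig and D.~Neftin, \emph{Monodromy groups of polynomials of composition length $2$}, arXiv:2603.27609.

\bibitem{BEK} I.~Bouw, \"O.~Ejder and V.~Karemaker, \emph{Dynamical Belyi maps and arboreal Galois groups}, Manuscripta Math. \textbf{165} (2021), 1--34.

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{Juul} J.~Juul, \emph{Rational functions with large iterated monodromy groups}, arXiv:2612.27707.

\bibitem{KN} J.~K\"onig and D.~Neftin, \emph{Reducible fibers of polynomial maps}, arXiv:2001.03630.

\bibitem{KNR} J.~K\"onig, D.~Neftin and S.~Rosenberg, \emph{Polynomial compositions with large monodromy groups and applications to arithmetic dynamics}, arXiv:2401.17872.

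\bibitem{Mor} B.~Mortimer, \emph{The modular permutation representations of the known doubly transitive groups}, Proc. London Math. Soc. (3) \textbf{41} (1980), 1--20.

\bibitem{Mul} P.~M\"uller, \emph{Primitive monodromy groups of polynomials}, Contemp. Math. \textbf{186} (1995), 385--401.

\bibitem{Odoni} R.~W.~K. Odoni, \emph{The Galois theory of iterates and composites of polynomials}, Proc. London Math. Soc. (3) \textbf{51} (1985), 385--414.

\bibitem{Ritt} J.~F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922), 51--66.

\bibitem{ZM} M.~E. Zieve and P.~M\"uller, \emph{On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.

\end{thebibliography}

\end{document}
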